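\documentclass{amsart}
\usepackage{amssymb,hyperref}

\title{A short proof that quasisymmetric functions distinguish fair trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

{\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
}
{\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
}
\numberwithin{equation}{section}

\newcommand{\qsym}{\mathit{QSym}}
\newcommand{\Cb}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\om}{\omega}
\newcommand{\wP}{\uparrow}
\newcommand{\sP}{\Uparrow}

\begin{document}

\begin{abstract}
Aval, Djenabou and McNamara showed that the $(P,\om)$-partition enumerator distinguishes a class of labeled posets containing the fair trees. Their proof depends on unique factorization in the ring of quasisymmetric functions. We give a short proof that starts from the definitions and does not need that theorem. Adding one variable defines four automorphisms, one of which makes the enumerator linear in the new variable, and the rational root test then shows that the enumerator is prime. With unique factorization allowed, the same automorphisms also prove the conjecture of these authors that the enumerator distinguishes all labeled rooted trees.
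\end{abstract}

\keywords{quasisymmetric function, labeled poset, P-partition, rooted tree, prime element}

\maketitle

\section{Introduction}

Stanley \cite{Sta95} asked whether a tree can be recovered from its chromatic symmetric function. The corresponding question for a poset $P$ with strict and weak edges concerns its $(P,\om)$-partition enumerator $K_P$, a quasisymmetric function. We say that $K_P$ \emph{distinguishes} a class of such posets if two members with equal enumerators are always isomorphic. This fails for the class of all labeled posets \cite{McWa14}, but Hasebe and Tsujie \cite{HaTs17} proved it for rooted trees whose edges are all strict or all weak.

Aval, Djenabou and McNamara \cite{ADM23} allowed both kinds of edges. They considered the class $\Cb$ generated by taking disjoint unions and by adjoining a least or greatest element whose edges are all strict or all weak. It includes the \emph{fair trees}, which are the rooted trees in which the edges from any one vertex to its children are of a single kind. Our purpose is to give a simpler proof of their main result.

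\begin{theorem}[{\cite[Theorem~4.4]{ADM23}}]\label{thm:main}
Two labeled posets $P$ and $Q$ in $\Cb$ are isomorphic if and only if $K_P=K_Q$. In particular, $K_P$ distinguishes fair trees.
\end{theorem}

The proof in \cite{ADM23}, like that in \cite{HaTs17}, shows that connected posets in the class have irreducible enumerators. It then invokes the substantial theorem that the ring $\qsym$ of quasisymmetric functions is a unique factorization domain \cite{Haz01,LaPy08}. It also uses the expansion of $K_P$ in the fundamental basis, two noncommutative products, an involution exchanging strict and weak edges, and a leading-term result from \cite{McWa14}.

We need none of these. Placing a new variable $t$ before or after the old ones gives two automorphisms of $\qsym[t]$. These and their inverses correspond to the four ways of adjoining an element. If $P$ is obtained by adjoining an element to $P'$, then the corresponding automorphism acts by
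\[
K_P\longmapsto K_P\pm t\,K_{P'}.
\]
This one formula shows that $K_P$ is prime, identifies the operation that was used, and recovers $K_{P'}$.

The same automorphisms give a short proof of \cite[Conjecture~1.3]{ADM23}, for which we know of no earlier proof. This second result does use unique factorization, and it plays no part in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:rooted}
$K_P$ distinguishes rooted forests with arbitrary strict and weak edges.
\end{theorem}

We keep the outline of \cite{HaTs17,ADM23}: separate the components by factoring, delete an extreme element, and use induction. The idea of ruling out factorizations through the degree in the first variable is also from \cite{HaTs17}. Liu and Weselcouch \cite{LiWe21} used unique factorization to treat naturally labeled series-parallel posets. Zhou \cite{Zho20} avoided it for rooted trees with all edges strict, by means of a longer reconstruction procedure. Loehr and Warrington \cite{LoWa22} single out one variable in their work on chromatic polynomials of rooted trees. Albertin, Aval and Mlodecki \cite{AAM24} showed that $K_P$ distinguishes fair series-parallel posets, a class containing $\Cb$, as well as cypress trees and centipedes. We have seen only the opening of \cite{AAM24}, so we do not compare its proofs with ours. Two classical ideas that we borrow are credited where they occur.

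Section~\ref{sec:prelims} contains the definitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:variable} and Theorem~\ref{thm:rooted} in Section~\ref{sec:rooted}. We close with two questions in Section~\ref{sec:open}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Labeled posets}

A \emph{labeled poset} is a finite poset $P$ with an injection $\om:P\to\Z$, which we omit from the notation. An edge $u\prec v$ of the Hasse diagram is \emph{weak} if $\om(u)<\om(v)$ and \emph{strict} otherwise. Isomorphisms are required to preserve the kind of each edge. A \emph{$P$-partition} is a map $\phi:P\to\{1,2,\ldots\}$ with $\phi(u)\le\phi(v)$ on every weak edge $u\prec v$ and $\phi(u)<\phi(v)$ on every strict one. The enumerator
\[
K_P=\sum_{\phi}\ \prod_{v\in P}x_{\phi(v)}
\]
is nonzero, has nonnegative coefficients, and is homogeneous of degree $|P|$. Directly from the definition, $K_\emptyset=1$ and $K_{P\sqcup Q}=K_PK_Q$.

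An \emph{ideal} of $P$ is a downward closed subset, and a \emph{filter} is an upward closed subset. Convex subsets, such as ideals, filters and differences of ideals, inherit their labels and edges from $P$. We call a convex subset \emph{weak} (resp.\ \emph{strict}) if all the edges inside it are weak (resp.\ strict). Equivalently, its labels increase (resp.\ decrease) as we go up.

\subsection{The class $\Cb$}

Write $[1]\wP P$ (resp.\ $[1]\sP P$) for the result of adjoining a least element to $P$, with all the new edges weak (resp.\ strict). Define $P\wP[1]$ and $P\sP[1]$ in the same way, adjoining a greatest element.

\begin{definition}
The class $\Cb$ is the smallest class of labeled posets that contains $\emptyset$ and is closed under disjoint union and these four operations.
\end{definition}

This is the class of \cite{ADM23}, with the empty poset added for convenience. By construction, the connected components of a member of $\Cb$ lie in $\Cb$, and each of them is obtained from a smaller member by one of the four operations.

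\begin{lemma}\label{lem:delete}
If $v$ is a minimal or maximal element of $P\in\Cb$, then $P\setminus v\in\Cb$.
\end{lemma}

\begin{proof}
Use induction on the construction of $P$. If the last step adjoins $v$, undo it. Otherwise $v$ is minimal or maximal in a poset to which the last step is applied, and we can delete $v$ there before performing that step.
\end{proof}

\subsection{Quasisymmetric functions}

The ring $\qsym\subseteq\Z[[x_1,x_2,\ldots]]$ has a $\Z$-basis consisting of the series
\[
M_\alpha=\sum_{i_1<\cdots<i_k}x_{i_1}^{\alpha_1}\cdots x_{i_k}^{\alpha_k},
\]
one for each composition $\alpha=(\alpha_1,\ldots,\alpha_k)$, with $M_\emptyset=1$. It is a graded integral domain with units $\pm1$, and it contains every $K_P$. The same formula evaluates $M_\alpha$ at any totally ordered set of variables. This evaluation respects products, since each coefficient involves only finitely many variables.

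Recall that a nonzero nonunit $f$ is \emph{prime} if $f\mid ab$ implies $f\mid a$ or $f\mid b$. In every integral domain, a factorization into primes is unique up to order and units whenever one exists.

\section{Adding one variable}\label{sec:variable}

Theorem~\ref{thm:main} will follow quickly from the next statement.

\begin{proposition}\label{prop:prime}
If $P\in\Cb$ is nonempty and connected, then $K_P$ is prime in $\qsym$.
\end{proposition}

\subsection{Four automorphisms}

For $a\in\qsym$, put
\[
La=a(t,x_1,x_2,\ldots)\qquad\text{and}\qquad Ra=a(x_1,x_2,\ldots,t).
\]
For nonempty $\alpha$, this means that
\begin{equation}\label{equ:LR}
LM_\alpha=M_\alpha+t^{\alpha_1}M_{(\alpha_2,\ldots,\alpha_k)},\qquad
RM_\alpha=M_\alpha+t^{\alpha_k}M_{(\alpha_1,\ldots,\alpha_{k-1})}.
\end{equation}
Extend $L$ and $R$ to ring endomorphisms of $\qsym[t]$ fixing $t$. By \eqref{equ:LR}, they are unitriangular with respect to the number of parts of $\alpha$, so they are automorphisms.

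\begin{lemma}\label{lem:degree}
Let $\sigma\in\{L,L^{-1},R,R^{-1}\}$ and $a\in\qsym$. The coefficient of $t^0$ in $\sigma a$ is $a$, and $\deg_t\sigma a\ge1$ unless $a\in\Z$.
\end{lemma}

\begin{proof}
The maps $L$ and $R$ are the identity modulo $t$, hence so are their inverses. Thus if $\sigma a$ does not involve $t$, then $\sigma a=a$, and so $La=a$ or $Ra=a$. This forces $a\in\Z$, because in each formula of \eqref{equ:LR} the last terms for distinct $\alpha$ are linearly independent.
\end{proof}

The maps $L$ and $R$ are specializations of the coproduct of $\qsym$, and the second formula below is a one-variable form of the antipode formula of Malvenuto and Reutenauer \cite{MaRe98}. We prove it directly, by a cancellation of the kind used by Grinberg \cite{Gri17}.

\begin{lemma}\label{lem:ideals}
For every labeled poset $P$,
\[
LK_P=\sum_{I\text{ weak ideal}}t^{|I|}K_{P\setminus I}
\qquad\text{and}\qquad
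L^{-1}K_P=\sum_{I\text{ strict ideal}}(-t)^{|I|}K_{P\setminus I}.
\]
The same formulas hold with $R$ in place of $L$ and filters in place of ideals.
\end{lemma}

\begin{proof}
The series $LK_P$ enumerates $P$-partitions that may also take the value $0$, with $x_0=t$. Such a map consists of a weak ideal $I$, sent to $0$, and a $(P\setminus I)$-partition. This is the first formula.

Applying $L$ to the second sum now gives $\sum(-1)^{|I|}t^{|J|}K_{P\setminus J}$, summed over ideals $I\subseteq J$ with $I$ strict and $J\setminus I$ weak. Fix $J\neq\emptyset$ and let $m$ be its element of smallest label. Then $m$ is either maximal in $I$ or minimal in $J\setminus I$. Moving $m$ to the other of these two sets gives another pair in the sum, with the opposite sign, and moving it again restores the original pair. Hence only $J=\emptyset$ contributes, and the total is $K_P$, as required.

For $R$, reverse the orders on the poset, the labels and the variables.
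\end{proof}

We match the automorphisms with the four operations as follows.
\[
\begin{array}{c|cccc}
\sigma & L & L^{-1} & R & R^{-1}\\ \hline
P & [1]\sP P' & [1]\wP P' & P'\sP[1] & P'\wP[1]\\
\varepsilon & +1 & -1 & +1 & -1
\end{array}
\]

\begin{corollary}\label{cor:linear}
A nonempty labeled poset $P$ satisfies $\deg_t\sigma K_P=1$ if and only if it has the form shown under $\sigma$. In that case $\sigma K_P=K_P+\varepsilon t\,K_{P'}$.
\end{corollary}

\begin{proof}
There is no cancellation in the sums of Lemma~\ref{lem:ideals}. So $\deg_tLK_P=1$ exactly when $P$ has no weak ideal with two elements. This says that $P$ has only one minimal element and that every edge at that element is strict, i.e., $P=[1]\sP P'$. The first sum then has just the terms $K_P$ and $tK_{P'}$. The other cases follow by exchanging weak with strict, or ideals with filters.
\end{proof}

\begin{example}
The two-element chain with a weak edge has $K_P=M_{(2)}+M_{(1,1)}$. Here $LK_P=K_P+tM_{(1)}+t^2$, whereas $L^{-1}K_P=K_P-tM_{(1)}$.
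\end{example}

\subsection{Primality}

The cancellation of primes at the end of the next proof is the standard step in Gauss's lemma and in Nagata's criterion \cite{Nag57}.

\begin{proof}[Proof of Proposition~\ref{prop:prime}]
We use induction on $|P|$. Put $f=K_P$. By Corollary~\ref{cor:linear}, for a suitable $\sigma$ we have
\[
\sigma f=f+tg,\qquad\text{where $g=\pm K_{P'}$ and $P'\in\Cb$.}
\]
By induction, $g$ is $\pm1$ times the product of the primes $K_C$, where $C$ runs over the components of $P'$. None of these primes divides $f$. Indeed, if $f=K_Ch$, then neither factor is an integer since $0<|C|<|P|$, and Lemma~\ref{lem:degree} gives $\deg_t\sigma f\ge2$.

Now suppose that $f\mid ab$. Then $f+tg$ divides $(\sigma a)(\sigma b)$, so one of the two factors, say $\sigma a=a+a_1t+\cdots+a_kt^k$, vanishes at the element $t=-f/g$ of the fraction field. Clearing denominators gives
\[
g^ka=fc\qquad\text{for some $c\in\qsym$.}
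\]
Each prime factor of $g^k$ divides $c$, since it does not divide $f$. Canceling these primes one at a time leaves $f\mid a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Isomorphic labeled posets clearly have the same enumerator. For the converse, suppose that $K_P=K_Q$ and use induction on $|P|=|Q|$, the empty case being trivial.

By Proposition~\ref{prop:prime}, the components of $P$ and those of $Q$ give two factorizations of $K_P$ into primes. The components can therefore be paired so that their enumerators agree up to sign, and the signs are positive because the coefficients are nonnegative. So it suffices to treat connected $P$ and $Q$.

Then $P$ is obtained from some $P'\in\Cb$ by one of the four operations. For the corresponding $\sigma$, Corollary~\ref{cor:linear} shows that $\sigma K_Q=\sigma K_P$ has degree $1$ in $t$. By the same corollary, $Q$ is obtained from some $Q'$ by the same operation, and comparing coefficients of $t$ gives $K_{P'}=K_{Q'}$. Since $Q'\in\Cb$ by Lemma~\ref{lem:delete}, induction gives $P'\cong Q'$, and hence $P\cong Q$.
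\end{proof}

\section{Labeled rooted trees}\label{sec:rooted}

A \emph{labeled rooted tree} is a labeled poset with a least element, its root, whose Hasse diagram is a tree. A rooted forest is a disjoint union of these. In this section only, we use Hazewinkel's theorem \cite[Theorem~8.1]{Haz01} that $\qsym$ is a polynomial ring over $\Z$. It implies that $\qsym$ and $\qsym[t]$ are unique factorization domains.

Let $T$ be a labeled rooted tree. Deleting the root leaves a forest $W\sqcup S$, where the trees of $W$ were attached by weak edges and those of $S$ by strict edges. The pair $(W,S)$ determines $T$. Splitting the $T$-partitions counted by $LK_T$ according to whether the root is sent to $0$, we get
\begin{equation}\label{equ:root}
LK_T=K_T+t\,K_S\cdot LK_W.
\end{equation}

\begin{proposition}\label{prop:irred}
For every labeled rooted tree $T$, the enumerator $K_T$ is irreducible in $\qsym$.
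\end{proposition}

\begin{proof}
We use induction on $|T|$. The union $U$ of all weak filters of $T$ is a weak filter, and it contains the leaves. By Lemma~\ref{lem:ideals}, the leading coefficient of $RK_T$ as a polynomial in $t$ is $K_{T\setminus U}$. Since $T\setminus U$ is empty or a smaller rooted tree, this coefficient is either $1$ or irreducible of positive degree. In particular, no integer greater than $1$ divides $K_T$.

Suppose that $K_T=ab$ with $a$ and $b$ nonunits. Factors of a homogeneous element are homogeneous, so $a$ and $b$ are homogeneous of positive degree. If $S$ were empty, then $L^{-1}K_T$ would have degree $1$ in $t$ by Corollary~\ref{cor:linear}, contradicting Lemma~\ref{lem:degree}. Thus $K_S\notin\Z$.

The leading coefficients of $Ra$ and $Rb$ have product $K_{T\setminus U}$, so one of them is a unit. After exchanging $a$ and $b$ and changing their signs if necessary, we may assume that $Ra$ is monic. By homogeneity its leading term is $t^d$, where $d=\deg a\ge1$. By \eqref{equ:LR}, the coefficient of $M_{(d)}$ in $a$ is $1$, and so $La$ is also monic of degree $d$ in $t$.

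Now reduce \eqref{equ:root} modulo $K_S$. The product $(La)(Lb)$ becomes independent of $t$. Over any commutative ring, a monic polynomial of positive degree times a nonzero polynomial has positive degree, so $Lb$ must reduce to $0$. That is, $K_S$ divides $Lb$ in $\qsym[t]$, and therefore $L^{-1}K_S$ divides $b$. This is impossible: $b$ is nonzero and does not involve $t$, while $\deg_tL^{-1}K_S\ge1$ by Lemma~\ref{lem:degree}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
We use induction on the number of elements. By Proposition~\ref{prop:irred} and unique factorization, the components of two forests with the same enumerator can be paired so that their enumerators agree. So it suffices to consider trees $T$ and $T'$ with $K_T=K_{T'}$. With the notation above, \eqref{equ:root} gives
\[
K_S\cdot LK_W=K_{S'}\cdot LK_{W'}.
\]
Factor both sides in $\qsym[t]$. A component $C$ of $S$ or $S'$ contributes the prime $K_C$, which does not involve $t$. A component $C$ of $W$ or $W'$ contributes $LK_C$, which is prime because $L$ is an automorphism, and which involves $t$ by Lemma~\ref{lem:degree}. Comparing the primes that do not involve $t$ gives $K_S=K_{S'}$, and then $K_W=K_{W'}$. By induction $S\cong S'$ and $W\cong W'$, so $T\cong T'$.
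\end{proof}

\section{Open problems}\label{sec:open}

When the root has edges of both kinds, neither $LK_T$ nor $L^{-1}K_T$ is linear in $t$, so the proof of Proposition~\ref{prop:prime} does not carry over.

\begin{question}
Is there a short proof that $K_T$ is prime for every labeled rooted tree $T$ that avoids unique factorization in $\qsym$?
\end{question}

Our arguments all start from a least or greatest element. They do not address the conjecture \cite[Conjecture~1.2]{ADM23} on posets whose Hasse diagrams are arbitrary trees. They also leave the following question of McNamara and Ward \cite[Section~7]{McWa14}, which was answered in \cite{LiWe21} when all edges are weak.

\begin{question}
Is $K_P$ irreducible for every nonempty connected labeled poset $P$?
\end{question}

\begin{thebibliography}{AAM24}

\bibitem[AAM24]{AAM24}
D.~Albertin, J.-C. Aval, and H.~Mlodecki.
Quasisymmetric invariants for families of posets.
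\emph{Australas. J. Combin.}, 90(3):341--356, 2024.

\bibitem[ADM23]{ADM23}
J.-C. Aval, K.~Djenabou, and P.~R.~W. McNamara.
Quasisymmetric functions distinguishing trees.
\emph{Algebr. Comb.}, 6(3):595--614, 2023. arXiv:2201.11763.

\bibitem[Gri17]{Gri17}
D.~Grinberg.
Double posets and the antipode of QSym.
\emph{Electron. J. Combin.}, 24(2):P2.22, 2017.

\bibitem[Haz01]{Haz01}
M.~Hazewinkel.
The algebra of quasi-symmetric functions is free over the integers.
\emph{Adv. Math.}, 164(2):283--300, 2001.

\bibitem[HT17]{HaTs17}
T.~Hasebe and S.~Tsujie.
Order quasisymmetric functions distinguish rooted trees.
\emph{J. Algebraic Combin.}, 46(3--4):499--515, 2017.

\bibitem[LP08]{LaPy08}
T.~Lam and P.~Pylyavskyy.
$P$-partition products and fundamental quasi-symmetric function positivity.
\emph{Adv. in Appl. Math.}, 40(3):271--294, 2008.

\bibitem[LW21]{LiWe21}
R.~I. Liu and M.~Weselcouch.
$P$-partitions and quasisymmetric power sums.
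\emph{Int. Math. Res. Not. IMRN}, 2021. arXiv:1903.00551.

\bibitem[LW22]{LoWa22}
N.~A. Loehr and G.~S. Warrington.
A rooted variant of Stanley's chromatic symmetric function.
arXiv:2206.05392, 2022.

\bibitem[MR98]{MaRe98}
C.~Malvenuto and C.~Reutenauer.
Plethysm and conjugation of quasi-symmetric functions.
\emph{Discrete Math.}, 193:225--233, 1998.

\bibitem[MW14]{McWa14}
P.~R.~W. McNamara and R.~E. Ward.
Equality of $P$-partition generating functions.
\emph{Ann. Comb.}, 18(3):489--514, 2014.

\bibitem[Nag57]{Nag57}
M.~Nagata.
A remark on the unique factorization theorem.
\emph{J. Math. Soc. Japan}, 9:143--145, 1957.

\bibitem[Sta95]{Sta95}
R.~P. Stanley.
A symmetric function generalization of the chromatic polynomial of a graph.
\emph{Adv. Math.}, 111(1):166--194, 1995.

\bibitem[Zho20]{Zho20}
J.~Zhou.
Reconstructing rooted trees from their strict order quasisymmetric functions.
arXiv:2008.00424, 2020.

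\end{thebibliography}

\end{document}
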